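\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Quadratic BSDEs driven by a continuous martingale:\\
a direct proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract:}
We give a short proof of Morlais' existence theorem for quadratic Backward
Stochastic Differential Equations (BSDEs) in a continuous filtration, with a
bounded terminal condition and a generator that is merely continuous. The
solution is the essential supremum of the subsolutions, and one It\^o
identity, used twice, shows that it satisfies the equation. No approximating
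BSDE is solved and no result of BSDE theory is used. The uniqueness and
comparison theorems are also proved, without a change of measure.

\section{Introduction}

The problem studied here is to find a bounded process $Y$, an integrand $Z$
and a martingale $L$, orthogonal to a given continuous local martingale $M$,
such that
\begin{equation}\label{bsde}
Y_t=B+\int_t^T F(s,Y_s,Z_s)\,dC_s+\frac{\beta}{2}\big(\qv L_T-\qv L_t\big)
-\int_t^T Z_s\,dM_s-(L_T-L_t).
\end{equation}
The terminal condition $B$ is bounded. The generator $F$ is continuous in
$(y,z)$ and has quadratic growth in $z$. Morlais \cite{Mor} proved that
\eqref{bsde} has a solution, and used this to solve utility maximization
problems with non convex constraints.

Her proof follows Kobylanski \cite{Kob} and Briand and Hu \cite{BH}. It
removes $\qv L$ by a change of variable and approximates the new generator by
a double sequence of Lipschitz ones. The approximating equations are solved,
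their solutions are ordered by a comparison theorem, and a monotone stability
theorem gives the strong convergence of the martingale parts. Barrieu and El
Karoui \cite{BEK} and Yang \cite{Yang} give other stability theorems and other
regularizations within the same general scheme. Tevzadze \cite{Tev} uses
instead a contraction for small data followed by successive changes of
measure, and Briand and Elie \cite{BE} use Malliavin calculus in the Brownian
case. These last two proofs need a locally Lipschitz generator, so they do not
cover the existence theorem of \cite{Mor}.

Our contribution is a proof of the full theorem which needs no Lipschitz
theory, fixed point, comparison theorem or convergence of martingale parts.
We define $Y$ as the essential supremum of the subsolutions and check that it
is a continuous semimartingale. It therefore comes with its own $Z$ and $L$,
and it satisfies \eqref{bsde} up to an error $K$ of finite variation. This
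error is nondecreasing because a supremum of submartingales is a
submartingale. It is nonincreasing because otherwise an explicit conditional
expectation would produce a subsolution exceeding $Y$.

Several ideas are borrowed. The envelope of subsolutions is Perron's method
\cite{Per,Ish}; stochastic and path-dependent versions, which produce
viscosity solutions, are in \cite{BS,Ren}. For BSDEs, envelopes and pasting
are used by Drapeau, Heyne and Kupper \cite{DHK} and by Heyne, Kupper and
Mainberger \cite{HKM}, who construct minimal \emph{super}solutions by means
of convergence theorems for martingales. The deduction of continuity from two
exponential submartingales, in Lemma \ref{envelope}, is the argument of
\cite[Theorem 2.3]{BEK}. Bounding the increments of the generator by a steep
paraboloid, and then identifying a drift with exponential test functions, is
an idea found in Jackson and \v{Z}itkovi\'c \cite{JZ}. They use it to
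characterize solutions for deterministic, locally Lipschitz generators. What
is new, to our knowledge, is the argument of Steps 3 and 4 below, which shows
directly that the envelope solves the equation.

Section 2 describes the setting and states the theorems. All the proofs are in
Section 3. Section 4 recalls the link with utility maximization, and Section 5
concludes.

\section{Statement of the problem and main results}

\subsection{The model and preliminaries}

The setting is that of \cite{Mor}. The filtration $(\cF_t)_{t\in[0,T]}$ is
complete and right continuous, and all its martingales are continuous. We are
given a continuous $d$-dimensional local martingale $M$, a continuous adapted
nondecreasing process $C$ with $0\le C\le c$ for a constant $c$, and a
predictable process $m$ of invertible $d\times d$ matrices, such that
\[
z'\,d\qv M_s\,z=|m_sz|^2\,dC_s,\qquad z\in\R^d .
\]
The variable $B$ is bounded and $\cF_T$-measurable, and $\beta$ is a real
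number. The generator $F(s,y,z)$ is predictable for fixed $(y,z)$ and
continuous in $(y,z)\in\R\times\R^d$. A \emph{solution} of the
BSDE$(F,\beta,B)$ is a triple satisfying \eqref{bsde} and lying in
$S^\infty\times L^2(d\qv M\otimes d\mathbb P)\times\mathcal M^2([0,T])$.
This means that $Y$ is bounded, continuous and adapted, that $Z$ is
predictable with $\E\int_0^T|mZ|^2dC<\infty$, and that $L$ is a square
integrable martingale. We require $L_0=0$ and $\qv{L,M}=0$.

\paragraph*{Classical tools}
The \emph{drift} of a continuous semimartingale is its finite variation part.
We write $dX\simeq dX'$ when $X$ and $X'$ have the same drift. Inequalities
between differentials are almost sure inequalities between measures in time.
Besides It\^o's formula, we use only the following textbook facts (see
\cite{DM,RY}, and \cite{Nev} for (d)).
\begin{itemize}
\item[(a)] (Kunita--Watanabe) A continuous local martingale null at $0$ is
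uniquely of the form $Z\cdot M+L$, with $\int_0^T|mZ|^2dC<\infty$ and $L$ a
continuous local martingale orthogonal to $M$. For continuous local
martingales $N,N'$ and a continuous process $\eta>0$, one has
$2|d\qv{N,N'}|\le\eta\,d\qv N+\eta^{-1}d\qv{N'}$.
\item[(b)] (Regularization) Let $U$ be a bounded submartingale, with no
assumption on its paths. Its right limits $U_{t+}$ along the rationals, with
$U_{T+}=U_T$, form a c\`adl\`ag submartingale, and $U_t\le U_{t+}$ a.s.\ for
each $t$.
\item[(c)] (Doob--Meyer) A bounded c\`adl\`ag submartingale is the sum of a
martingale and a predictable nondecreasing process. A bounded continuous
semimartingale is a submartingale if and only if its drift is nondecreasing.
\item[(d)] A nonempty family of random variables which is stable under
pairwise maxima contains a sequence increasing to its essential supremum.
\end{itemize}

\paragraph*{The defect of a semimartingale}
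Let $X$ be a continuous semimartingale on an interval $[t,T]$, and write its
martingale part as $Z^X\cdot M+L^X$. Define continuous processes $H^X$ and
$K^X$ of finite variation, null at $t$, by
\begin{equation}\label{defect}
dH^X=F(s,X_s,Z^X_s)\,dC+\frac\beta2\,d\qv{L^X},
\qquad dX\simeq dK^X-dH^X .
\end{equation}
The integral converges under assumption $(H_1)$ below. We call $K^X$ the
\emph{defect} of $X$. Equation \eqref{bsde} says exactly that $Y_T=B$ and
$K^Y=0$, with $(Z,L)=(Z^Y,L^Y)$. By uniqueness of the decompositions, these
definitions are local: if two semimartingales agree on a stochastic interval,
so do their measures $dH$ and $dK$.

\subsection{Statement of the assumptions and main results}

\paragraph*{Assumptions}
\begin{itemize}
\item[$(H_1)$] There are constants $a,b,\gamma>0$ with $\gamma\ge|\beta|$,
and a predictable process $\bar\alpha\ge0$ with $\int_0^T\bar\alpha\,dC\le a$,
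such that
\[
|F(s,y,z)|\le\bar\alpha_s(1+b|y|)+\frac\gamma2|m_sz|^2 .
\]
\item[$(H_2)$] There are constants $\mu,C_2,c_\theta$, and a predictable
process $\theta$ with $\int_0^T|m\theta|^2dC\le c_\theta$, such that
\begin{gather*}
(y^1-y^2)\big(F(s,y^1,z)-F(s,y^2,z)\big)\le\mu|y^1-y^2|^2,\\
|F(s,y,z^1)-F(s,y,z^2)|\le
C_2\big(|m_s\theta_s|+|m_sz^1|+|m_sz^2|\big)\,|m_s(z^1-z^2)| .
\end{gather*}
\end{itemize}
The further condition $\gamma\ge b$ of \cite{Mor} is not needed.

\paragraph*{Main results}
The following are the three main results of \cite{Mor}.

\begin{theorem}[Existence]\label{existence}
Under $(H_1)$, the BSDE$(F,\beta,B)$ has a solution.
\end{theorem}

\begin{theorem}[Uniqueness]\label{uniqueness}
Under $(H_1)$ and $(H_2)$, it has exactly one solution.
\end{theorem}

\begin{theorem}[Comparison]\label{comparison}
For $i=1,2$, let $(Y^i,Z^i,L^i)$ solve the BSDE$(F^i,\beta,B^i)$, where $F^i$
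satisfies $(H_1)$ and $(H_2)$. Suppose that, almost surely, $B^1\le B^2$ and
$F^1(s,Y^1_s,Z^1_s)\le F^2(s,Y^1_s,Z^1_s)$ for all $s$. Then $Y^1\le Y^2$.
\end{theorem}

\section{Results about quadratic BSDEs}

Sections 3.2 and 3.3 both use Section 3.1 and are otherwise independent.

\subsection{A priori estimates}

Fix a constant $k\ge|B|_\infty$ and set
\[
u_t=\Big(k+\frac1b\Big)\exp\Big(ba-b\int_0^t\bar\alpha\,dC\Big)-\frac1b,
\qquad g=\bar\alpha(1+bu).
\]
The process $u$ is bounded and adapted, $u\ge k$, and $du=-g\,dC$. The
\emph{truncated generator} $F(s,(-u_s)\vee(y\wedge u_s),z)$ gives the same
defect as $F$ to every $X$ with $|X|\le u$. Denoting it again by $F$, we have
\begin{equation}\label{growth}
|F(s,y,z)|\le g_s+\frac\gamma2|m_sz|^2,
\qquad\text{and hence}\qquad
|dH^X|\le-du+\frac\gamma2\,d\qv X .
\end{equation}

\begin{lemma}\label{apriori}
Assume \eqref{growth}, and let $X$ be a bounded continuous semimartingale on
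$[t,T]$.
\begin{itemize}
\item[(i)] If $dK^X\ge0$, then $e^{\gamma(X-u)}$ is a submartingale, and
$\E(\qv X_T-\qv X_s\,|\,\cF_s)$ is bounded by a constant independent of $s$.
\item[(ii)] On any interval where $e^{-\gamma(X+u)}$ is a martingale,
$dK^X\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $U=e^{\gamma(\pm X-u)}$, It\^o's formula gives
\[
dU\simeq\gamma U\Big(\pm dK^X+\Big[\mp dH^X-du+\frac\gamma2\,d\qv X\Big]\Big).
\]
The square bracket is nonnegative by \eqref{growth}. This proves (ii) and the
first claim of (i). For the second claim, choose $\varepsilon>0$ such that the
submartingale $U=e^{\gamma(X-u)}$ stays in $[\varepsilon,1/\varepsilon]$.
Since $d(U^2)=2U\,dU+\gamma^2U^2d\qv X$, the process
$U^2-\gamma^2\varepsilon^2\qv X$ is a local submartingale. Localization and
monotone convergence give the bound $\gamma^{-2}\varepsilon^{-4}$.
\end{proof}

\subsection{The uniqueness result}

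The proof in \cite{Mor} follows \cite{HIM} and uses Girsanov's theorem for BMO
martingales. We use instead a logarithmic test function, a device familiar
from Moser's work on elliptic equations \cite{Mos}.

\begin{proof}[Proof of Theorem \ref{comparison}]
Put $X=Y^1$ and $Y=Y^2$, and compute $H$ and $K$ with the generator $F^2$.
Then $dK^X\ge0$ and $K^Y=0$. Define $J$ by $J_0=0$ and
\[
dJ=C_2^2\big(|m\theta|+|mZ^1|+|mZ^2|\big)^2dC+\frac{\beta^2}4\,d\qv{L^1+L^2}.
\]
Lemma \ref{apriori}(i), applied with $k$ larger than $|X|$ and $|Y|$, gives a
constant $j$ such that $\E(J_T-J_t\,|\,\cF_t)\le j$ for all $t$.

Let $\delta=e^{\mu C}(X-Y)$, fix a constant $p>\|\delta^+\|_{S^\infty}$, and
put $\eta=e^{\mu C}/(p-\delta)$. We have
$\qv{L^1}-\qv{L^2}=\qv{L^1+L^2,L^1-L^2}$. So $(H_2)$, Young's inequality and
(a) give, on $\{\delta>0\}$,
\[
dH^X-dH^Y\le\mu(X-Y)\,dC+\frac\eta2\,d\qv{X-Y}+\frac1{2\eta}\,dJ .
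\]
On the same set, therefore,
\[
d\ln(p-\delta)\simeq
\eta\Big(dH^X-dH^Y-dK^X-\mu(X-Y)\,dC-\frac\eta2\,d\qv{X-Y}\Big)
\le\frac12\,dJ .
\]
Fix $t$ and let $\rho=\inf\{s\ge t:\delta_s\le0\}$. Then $\rho\le T$, because
$\delta_T\le0$. Between $t$ and $\rho$, the process $\ln(p-\delta)-J/2$ is a
supermartingale, since the logarithm is bounded and $J_T$ is integrable. On
$\{\delta_t>0\}$ we have $\delta_\rho=0$, and so
$\ln(p-\delta_t)\ge\ln p-j/2$. Hence $\delta_t^+\le(1-e^{-j/2})p$ for all $t$.
Letting $p$ decrease to $\|\delta^+\|_{S^\infty}$ shows that this norm is
zero.
\end{proof}

Under $(H_1)$ and $(H_2)$, two solutions of the same BSDE thus have the same
$Y$, and then the same $Z$ and $L$ by (a). Theorem \ref{uniqueness} will
follow from Theorem \ref{existence}.

\subsection{Existence}

The proof of Theorem \ref{existence} has four steps. Step 1 constructs $Y$.
Step 2 expresses the continuity of $F$ along $Y$ by means of nondecreasing
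processes $R^n$ which tend to $0$. Steps 3 and 4 show that the defect of $Y$
lies between $-R^n$ and $R^n$.

We work with the truncated generator, so that \eqref{growth} holds. This is
enough, because the solution we construct satisfies $|Y|\le u$.

\paragraph*{Step 1: The envelope of the subsolutions}
Let $\cS_t$ be the set of \emph{subsolutions} on $[t,T]$, that is, of bounded
continuous semimartingales $X$ on $[t,T]$ with $dK^X\ge0$ and $X_T\le B$. By
Lemma \ref{apriori}(ii), $-u\in\cS_t$. By Lemma \ref{apriori}(i) and the
inequality $X_T\le u_T$, every $X\in\cS_t$ satisfies $X\le u$. Set
\[
Y_t=\esssup_{X\in\cS_t}X_t .
\]
Then $|Y_t|\le u_t$ and $Y_T=B$. A subsolution remains one when restricted to
a later starting time, so $X_s\le Y_s$ a.s.\ for $X\in\cS_t$ and $s\ge t$.

\begin{lemma}\label{envelope}
$Y$ has a version which is a continuous semimartingale.
\end{lemma}

\begin{proof}
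We first show that $U^+=e^{\gamma(Y-u)}$ and $U^-=e^{-\gamma(Y+u)}$ are
submartingales. Let $s\le t$. For $X\in\cS_s$, Lemma \ref{apriori}(i) gives
\[
e^{\gamma(X_s-u_s)}\le\E\big(e^{\gamma(X_t-u_t)}\,|\,\cF_s\big)
\le\E(U^+_t\,|\,\cF_s).
\]
Taking the essential supremum yields $U^+_s\le\E(U^+_t\,|\,\cF_s)$.

Next let $X\in\cS_t$, and extend it to $r\in[s,t]$ by
\[
e^{-\gamma(X_r+u_r)}=\E\big(e^{-\gamma(X_t+u_t)}\,|\,\cF_r\big).
\]
By Lemma \ref{apriori}(ii), the extension belongs to $\cS_s$. Hence
$U^-_s\le\E(e^{-\gamma(X_t+u_t)}\,|\,\cF_s)$. If $X,X'\in\cS_t$ and
$A=\{X_t\ge X'_t\}$, then $1_AX+1_{A^c}X'$ belongs to $\cS_t$ and starts from
$X_t\vee X'_t$. By (d) we may therefore let $X_t$ increase to $Y_t$, which
yields $U^-_s\le\E(U^-_t\,|\,\cF_s)$.

The product $U^+U^-=e^{-2\gamma u}$ is positive and continuous. By (b),
$U^\pm_t\le U^\pm_{t+}$ a.s. The two sides have the same product, so both
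inequalities are equalities, and $U^\pm$ have c\`adl\`ag versions. By (c) and
the continuity of martingales, these versions satisfy $U^\pm_{t-}\le U^\pm_t$
for all $t$. Again the product forces equality. So $U^+$ is a continuous
semimartingale, and so is $Y=u+\gamma^{-1}\ln U^+$.
\end{proof}

We fix this version and write $Z,L,K$ for $Z^Y,L^Y,K^Y$. Our aim is to show
that $K=0$.

\paragraph*{Step 2: A modulus of continuity along $Y$}

\begin{lemma}\label{modulus}
For integers $n>2\gamma$, there are continuous adapted nondecreasing processes
$R^n$, with $R^n_0=0$ and $R^n_T\to0$ a.s., such that every continuous
semimartingale $X$ on an interval $[t,T]$ satisfies
\begin{equation}\label{mod}
|dH^X-dH^Y|\le dR^n+n|X-Y|\,dC+\frac n2\,d\qv{X-Y}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\varphi_s(y,z)=|F(s,Y_s+y,Z_s+z)-F(s,Y_s,Z_s)|$ and
\[
r^n_s=\sup_{y,z}\Big(\varphi_s(y,z)-n|y|-\frac n2|m_sz|^2\Big).
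\]
The supremum may be taken over rational points, so $r^n$ is predictable. By
\eqref{growth}, $\varphi_s(y,z)\le q_s+\gamma|m_sz|^2$, where
$q=2g+\frac32\gamma|mZ|^2$ is a.s.\ $dC$-integrable. Hence $0\le r^n\le q$,
and the supremum may be restricted to the set
\[
n|y|+\Big(\frac n2-\gamma\Big)|m_sz|^2\le q_s .
\]
Since $m_s$ is invertible, this set shrinks to the origin as $n\to\infty$.
The function $\varphi_s$ is continuous and vanishes there, so $r^n_s\to0$. By
dominated convergence, $\int_0^Tr^n\,dC\to0$ a.s.

For the orthogonal parts, put $N=L^X-L$. By (a),
\[
\frac{|\beta|}2\,\big|d\qv{L^X}-d\qv L\big|
\le\gamma\,|d\qv{L,N}|+\frac\gamma2\,d\qv N
\le\frac{\gamma^2}n\,d\qv L+\Big(\frac n4+\frac\gamma2\Big)d\qv N .
\]
Now $\frac n4+\frac\gamma2\le\frac n2$ and
$d\qv{X-Y}=|m(Z^X-Z)|^2dC+d\qv N$. So \eqref{mod} holds with
$R^n=\int_0^\cdot r^n\,dC+\gamma^2\qv L/n$.
\end{proof}

\paragraph*{Step 3: An exponential test}
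Fix $n>2\gamma$ and put $w=ne^{n(c-C)}$. This process is bounded, $w\ge n$,
and $dw=-nw\,dC$. Given a continuous adapted process $D$ of finite variation
and a time $t$, set
\[
G^t_s=\exp\int_t^s w\,dD,\qquad s\in[t,T].
\]
For any continuous semimartingale $Q$ on $[t,T]$, It\^o's formula gives
\begin{equation}\label{ito}
d\big(G^te^{-wQ}\big)
=wG^te^{-wQ}\Big(dD-dQ+nQ\,dC+\frac w2\,d\qv Q\Big).
\end{equation}
When $Q=|X-Y|$, the last two terms will absorb the last two terms of
\eqref{mod}. Call $(t,\tau)$ a \emph{test pair} if $\tau$ is a stopping time
with values in $[t,T]$ and $|\ln G^t|$ is bounded by a constant on $[t,\tau]$.

\begin{lemma}\label{test}
If $\E(G^t_\tau\,|\,\cF_t)\ge1$ for every test pair, then $D$ is
nondecreasing.
\end{lemma}

\begin{proof}
For $i\ge1$, let $\sigma=\inf\{s:|\ln G^0_s|\ge i\}\wedge T$. Given $t\le t'$,
put $\tau=t\vee(t'\wedge\sigma)$. Then $(t,\tau)$ is a test pair and
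$G^0_{t'\wedge\sigma}=G^0_{t\wedge\sigma}G^t_\tau$. So
$G^0_{\cdot\wedge\sigma}$ is a bounded submartingale. It is continuous and of
finite variation, hence nondecreasing by (c). Let $i\to\infty$ and recall
that $w>0$.
\end{proof}

\paragraph*{Step 4: The defect vanishes}
We apply Lemma \ref{test} to $R^n+K$ and then to $R^n-K$.

\medskip\noindent\emph{Lower bound.}
Let $D=R^n+K$, and let $(t,\tau)$ be a test pair. Take $X\in\cS_t$ and put
$Q=Y-X\ge0$. By \eqref{defect},
\[
dD-dQ\simeq dK^X+dR^n-(dH^X-dH^Y).
\]
Since $dK^X\ge0$ and $w\ge n$, inequality \eqref{mod} shows that the drift in
\eqref{ito} is nondecreasing. So $G^te^{-wQ}$, stopped at $\tau$, is a bounded
submartingale, and
\[
e^{-w_t(Y_t-X_t)}\le\E\big(G^t_\tau e^{-w_\tau Q_\tau}\,|\,\cF_t\big)
\le\E(G^t_\tau\,|\,\cF_t).
\]
The essential supremum of the left side over $X\in\cS_t$ is $1$. By Lemma
\ref{test}, $R^n+K$ is nondecreasing. Letting $n\to\infty$, we get $dK\ge0$.
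Thus $Y$ is itself a subsolution.

\medskip\noindent\emph{Upper bound.}
Now let $D=R^n-K$, and let $(t,\tau)$ be a test pair for this $D$. Define $Q$
by
\begin{equation}\label{bump}
G^t_{s\wedge\tau}\,e^{-w_sQ_s}=\E(G^t_\tau\,|\,\cF_s),\qquad s\in[t,T].
\end{equation}
Then $Q$ is a bounded continuous semimartingale with $Q_\tau=0$. We add it to
$Y$ for as long as it stays positive:
\[
\rho=\inf\{s\ge t:Q_s\le0\}\le\tau,\qquad
X_s=Y_s+1_{\{Q_t>0\}}\,Q_{s\wedge\rho}.
\]
We claim that $X\in\cS_t$. On $[\rho,T]$ we have $X=Y$, so $X_T=B$ and
$dK^X=dK\ge0$ there. On $(t,\rho]$ we have $X-Y=Q\ge0$, and \eqref{defect}
gives
\[
dD-dQ\simeq-dK^X+dR^n+(dH^X-dH^Y).
\]
By \eqref{bump}, the drift in \eqref{ito} vanishes on this interval. In other
words,
\[
dK^X=dR^n+(dH^X-dH^Y)+nQ\,dC+\frac w2\,d\qv Q\qquad\text{on }(t,\rho],
\]
and the right side is nonnegative by \eqref{mod}. This proves the claim.

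By the definition of $Y$, it follows that $X_t\le Y_t$, that is, $Q_t\le0$.
Hence $\E(G^t_\tau\,|\,\cF_t)=e^{-w_tQ_t}\ge1$, and $R^n-K$ is nondecreasing
by Lemma \ref{test}.

\medskip\noindent\emph{End of the proof.}
The two bounds give $0\le K\le R^n_T$ for every $n>2\gamma$, so $K=0$. Since
$Y_T=B$ and $|Y|\le u$, the triple $(Y,Z,L)$ satisfies \eqref{bsde} with the
original generator. Finally, Lemma \ref{apriori}(i) gives
\[
\E\Big(\int_0^T|mZ|^2dC+\qv L_T\Big)=\E\qv Y_T<\infty .
\]
This proves Theorem \ref{existence}, and with it Theorem \ref{uniqueness}.
\hfill$\square$

\section{Application to finance}

We recall from \cite{Mor} how these theorems are used; nothing in this section
is new. Let the returns of the risky assets be $dM+d\qv M\lambda$, with
$\int_0^T|m\lambda|^2dC$ bounded. Let the amounts invested be constrained to a
closed set $\mathcal C\subset\R^d$ containing $0$. Exponential utility with
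risk aversion $\alpha>0$ and liability $B$ leads to \eqref{bsde} with
$\beta=\alpha$ and
\[
F^\alpha(s,z)=\frac\alpha2\inf_{\nu\in\mathcal C}
\Big|m_s\Big(\nu-z-\frac{\lambda_s}\alpha\Big)\Big|^2
-(m_sz)'(m_s\lambda_s)-\frac1{2\alpha}|m_s\lambda_s|^2 .
\]
This generator satisfies $(H_1)$ with $\bar\alpha=|m\lambda|^2/\alpha$ and
$\gamma=\alpha$. It satisfies $(H_2)$ with $\mu=0$, $C_2=\alpha/2$ and
$\theta=4\lambda/\alpha$. Theorem \ref{uniqueness} therefore provides a unique
solution. The verification argument of \cite[Section 4]{Mor}, which we do not
repeat, identifies the value at time $t$ and wealth $x$ as
$-\exp(-\alpha(x-Y_t))$.

\section{Conclusion}

The existence, uniqueness and comparison theorems of \cite{Mor} have been
derived, under their original assumptions, from It\^o's formula and basic
martingale theory. The simplification comes from constructing $Y$ first and
reading $Z$ and $L$ from its decomposition, so that they never have to be
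obtained as limits. The generator is then examined only near this one
trajectory, where its continuity and the dominated convergence theorem take
the place of the monotone stability theorem.

\begin{thebibliography}{99}

\bibitem{BEK} Barrieu, P. and El Karoui, N.,
\emph{Monotone stability of quadratic semimartingales with applications to
unbounded general quadratic BSDEs},
Ann. Probab., \textbf{41}(3B): 1831--1863, 2013.

\bibitem{BS} Bayraktar, E. and S\^{\i}rbu, M.,
\emph{Stochastic Perron's method for Hamilton--Jacobi--Bellman equations},
arXiv:1212.2170.

\bibitem{BE} Briand, P. and Elie, R.,
\emph{A simple constructive approach to quadratic BSDEs with or without
delay}, Stochastic Process. Appl., \textbf{123}: 2921--2939, 2013.

\bibitem{BH} Briand, P. and Hu, Y.,
\emph{BSDE with quadratic growth and unbounded terminal value},
Probab. Theory Related Fields, \textbf{136}(4): 604--618, 2006.

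\bibitem{DM} Dellacherie, C. and Meyer, P.-A.,
\emph{Probabilities and Potential B}, North-Holland, Amsterdam, 1982.

\bibitem{DHK} Drapeau, S., Heyne, G. and Kupper, M.,
\emph{Minimal supersolutions of convex BSDEs},
Ann. Probab., \textbf{41}(6): 3973--4001, 2013.

\bibitem{HKM} Heyne, G., Kupper, M. and Mainberger, C.,
\emph{Minimal supersolutions of BSDEs with lower semicontinuous generators},
arXiv:1110.3254.

\bibitem{HIM} Hu, Y., Imkeller, P. and M\"uller, M.,
\emph{Utility maximization in incomplete markets},
Ann. Appl. Probab., \textbf{15}(3): 1691--1712, 2005.

\bibitem{Ish} Ishii, H.,
\emph{Perron's method for Hamilton--Jacobi equations},
Duke Math. J., \textbf{55}(2): 369--384, 1987.

\bibitem{JZ} Jackson, J. and \v{Z}itkovi\'c, G.,
\emph{A characterization of solutions of quadratic BSDEs and a new approach to
existence}, arXiv:2004.05412.

\bibitem{Kob} Kobylanski, M.,
\emph{Backward stochastic differential equations and partial differential
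equations with quadratic growth},
Ann. Probab., \textbf{28}(2): 558--602, 2000.

\bibitem{Mor} Morlais, M.-A.,
\emph{Quadratic BSDEs driven by a continuous martingale and applications to
the utility maximization problem},
Finance Stoch., \textbf{13}: 121--150, 2009; arXiv:math/0610749.

\bibitem{Mos} Moser, J.,
\emph{A new proof of De Giorgi's theorem concerning the regularity problem for
elliptic differential equations},
Comm. Pure Appl. Math., \textbf{13}: 457--468, 1960.

\bibitem{Nev} Neveu, J.,
\emph{Discrete-Parameter Martingales}, North-Holland, Amsterdam, 1975.

\bibitem{Per} Perron, O.,
\emph{Ein neuer Existenzbeweis f\"ur die Integrale der Differentialgleichung
$y'=f(x,y)$}, Math. Ann., \textbf{76}: 471--484, 1915.

\bibitem{Ren} Ren, Z.,
\emph{Perron's method for viscosity solutions of semilinear path dependent
PDEs}, arXiv:1503.02169.

\bibitem{RY} Revuz, D. and Yor, M.,
\emph{Continuous Martingales and Brownian Motion}, Springer, Berlin, 1999.

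\bibitem{Tev} Tevzadze, R.,
\emph{Solvability of backward stochastic differential equations with quadratic
growth}, Stochastic Process. Appl., \textbf{118}(3): 503--515, 2008.

\bibitem{Yang} Yang, H.,
\emph{Lipschitz-quadratic regularization for quadratic semimartingale BSDEs},
arXiv:1508.01693.

\end{thebibliography}
\end{document}
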